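# The Szegő–Weinberger inequality for the $p$-Laplacian holds near $p=2$, and for convex domains in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A well-known open problem asks whether the ball maximizes the first nontrivial Neumann eigenvalue of the $p$-Laplacian among domains of given volume when $p\ne2$. We answer it affirmatively in two regimes: for all domains in any fixed dimension when $p$ is close to $2$, and for convex domains with any $p\in(1,\infty)$ when the dimension is large. For $p\neq 2$, the linear eigenspace of the ball is replaced by a family of nonlinear branches, which cannot all be centered by one translation. We average over the branches and show that the cost of centering them separately is smaller than the gain coming from the asymmetry of the domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set, let $p\in(1,\infty)$, and write $\varphi_p(s)=|s|^{p-2}s$. Consider the Neumann eigenvalue problem
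$$
-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\mu\,\varphi_p(u)\ \text{ in }\Omega,\qquad |\nabla u|^{p-2}\partial_n u=0\ \text{ on }\partial\Omega, \tag{$\mathcal N$}
$$
in the weak sense. If $\Omega$ is a Lipschitz domain, its least positive eigenvalue is
$$
\mu_p(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla v|^p\,dx}{\min_{z\in\mathbb R}\int_\Omega|v-z|^p\,dx}:\ v\in W^{1,p}(\Omega)\text{ nonconstant}\right\}. \tag{1.1}
$$
For other sets we take (1.1) as the definition. The minimum in the denominator is attained at $z=0$ exactly when $\int_\Omega\varphi_p(v)\,dx=0$, and we then call $v$ *centered*. With $B$ the unit ball, we study the following problem.

$(\mathcal P)$ *Is it true that $\mu_p(\Omega)\le\mu_p(B)$ whenever $|\Omega|=|B|$?*

We refer to [4] for a discussion of $(\mathcal P)$. The closest earlier results are these.

1. For $p=2$ the answer is positive, by **Szegő** [15] for simply connected planar domains and by **Weinberger** [17] in general. **Brasco & Pratelli** [5] proved a stability estimate with the optimal exponent $2$.

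2. **Esposito, Ferone, Kawohl, Nitsch, & Trombetti** [8] treated the limit case $p=1$ for planar convex sets. For $p=\infty$, the problem reduces to the isodiametric inequality, see [9, 13].

3. For general $p$, **Brasco, Nitsch, & Trombetti** [4] found a sharp upper bound for convex sets in terms of the diameter. Bounds in terms of the volume are known with non-sharp constants, see, e.g., [6].

We are not aware of any $p\in(1,\infty)\setminus\{2\}$ and $N\geq 2$ for which $(\mathcal P)$ has been answered, even for convex sets. We prove two results. Let $\mathcal A(\Omega)=\min_y|\Omega\,\triangle\,(y+B)|/|B|$.

**Theorem 1.1.** *For every $N\ge2$ there exist $\varepsilon,c>0$ such that, if $|p-2|<\varepsilon$, then every bounded open set $\Omega\subset\mathbb R^N$ with $|\Omega|=|B|$ satisfies*
$$
\mu_p(\Omega)\le\mu_p(B)-c\,\mathcal A(\Omega)^2 .
$$

**Theorem 1.2.** *For every compact interval $I\subset(1,\infty)$ there exists $N_0$ such that, if $p\in I$ and $N\ge N_0$, then every convex domain $\Omega\subset\mathbb R^N$ with $|\Omega|=|B|$ satisfies $\mu_p(\Omega)\le\mu_p(B)$. Equality holds only for balls.*

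These theorems do not cover all pairs $(p,N)$, see Remark 3.2.

In Theorem 1.1 we perturb from $p=2$, as does **V. Bobkov** [3], who treats $p$ as a bifurcation parameter at a multiple Laplace eigenvalue. In [3], the second Dirichlet eigenspace of the square splits into nonlinear branches. These are controlled by uniform $C^1$ estimates, and are compared uniformly in $p$ and in the domain by exploiting an equality that symmetry enforces for every $p$.

The same splitting is the obstacle in $(\mathcal P)$. Weinberger's proof uses the $N$-dimensional eigenspace of $\mu_2(B)$, all of whose elements are centered in $\Omega$ by a single translation. For $p\ne2$ we only have the rotations $u_g$, $g\in O(N)$, of a nonlinear eigenfunction. Using all of them as trial functions, we get $\mu_p(\Omega)\le\mu_p(B)$ as soon as
$$
\Gamma\ \ge\ \mu_p(B)\,\mathbb E\mathcal L .
$$
Here $\Gamma$ is the analogue of Weinberger's gain, and $\mathbb E\mathcal L$ is the average cost of centering $u_g$. This cost vanishes for every $\Omega$ when $p=2$, and for every $p$ when $\Omega=B$. That leads to a product estimate and to Theorem 1.1.

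In high dimensions, the translation removes the spherical harmonics of degree one from the centering defect, and the remaining harmonics are negligible for every $p$. This gives Theorem 1.2. The underlying phenomenon is familiar from the study of typical marginals [14] and of second-order concentration on the sphere [2].

Section 2 contains auxiliary results. In Section 3 we prove both theorems and comment on them. Section 4 deals with nonconvex sets in high dimensions.

## 2. Preliminaries

Let $S=\partial B$, let $\sigma$ be the uniform probability measure on $S$, and let $d\nu=dx/|B|$. We write $x=r\omega$ with $\omega\in S$, and $t=r^N$, so that $d\nu=dt\,d\sigma$. By $\|\cdot\|_q$ we denote the norm of $L^q(B,\nu)$. For $g\in O(N)$ we set $h_g=h\circ g^{-1}$, and $\mathbb E$ and $\operatorname{Var}$ refer to the Haar probability measure on $O(N)$. We always assume $\nu(\Omega)=1$.

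Let $\mu_\ominus(p)\ge\mu_p(B)$ be the infimum in (1.1) for $\Omega=B$, taken over functions odd in $x_1$. A *reference eigenfunction* is a centered minimizer $u$ for either $\mu=\mu_p(B)$ or $\mu=\mu_\ominus(p)$, normalized by $\|u\|_p=1$. The second choice is needed only in Section 4. In both cases $u$ solves $(\mathcal N)$ in $B$, and its dilations are admissible competitors, so
$$
r^p\,\|(\nabla u)(r\,\cdot)\|_p^p\ \ge\ \mu\min_z\|u(r\,\cdot)-z\|_p^p,\qquad 0<r\le1. \tag{2.1}
$$

### 2.1. Uniform regularity of eigenfunctions

For $p=2$, the centered normalized minimizers for $\mu_2(B)$ are the rotations of $u_2=\psi(r)\omega_1$. Here $\psi(0)=0$, $\psi'>0$ on $[0,1)$, and $\psi'(1)=0$, see [17]. The next lemma is a Neumann counterpart of [3, Lemmas 2.1 and 2.2].

**Lemma 2.1.** *Any reference eigenfunction belongs to $C^1(\overline B)$ and satisfies $u_r=0$ on $S$. For fixed $N$, reference eigenfunctions $u_p$ associated with $\mu_p(B)$ can be chosen so that $u_p\to u_2$ in $C^1(\overline B)$ and $\mu_p(B)\to\mu_2(B)$ as $p\to2$.*

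*Proof.* Fix $N$ and let $p$ vary in a compact interval. Testing with $x_1$ bounds $\mu$, and the Moser iteration then bounds $\|u\|_\infty$. The even reflection $\tilde u$ of $u$ under $x\mapsto x/|x|^2$ weakly solves
$$
-\operatorname{div}\big(w^{2p-2N}|\nabla\tilde u|^{p-2}\nabla\tilde u\big)=\mu\, w^{-2N}\varphi_p(\tilde u)\quad\text{in }2B,\qquad w=\max\{1,|x|\}.
$$
The coefficient is Lipschitz and positive, and the right-hand side is bounded. The interior estimates of [16] and [11] therefore bound $\tilde u$ in $C^{1,\gamma}(\overline B)$ for some $\gamma>0$. The constants in [11] depend on $p$ only through upper and lower bounds for $p-1$. Since $\tilde u$ is $C^1$ across $S$ and even, $u_r=0$ on $S$.

Testing with $u_2$ gives $\limsup_{p\to2}\mu_p(B)\le\mu_2(B)$. Hence any $C^1$ limit point of the eigenfunctions has mean zero, unit $L^2$ norm, and energy at most $\mu_2(B)$. It is thus a rotation of $u_2$, and suitable rotations of the eigenfunctions converge to $u_2$. ∎

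From now on, $u$ is extended by $u(x)=u(x/|x|)$ for $|x|>1$. The extension is bounded and Lipschitz.

### 2.2. Radial averages

Define
$$
F(r)=\int_S\big(|\nabla u|^p-\mu|u|^p\big)(r\omega)\,d\sigma,\qquad P(r)=\int_S\big(|\nabla u|^{p-2}u_r^2\big)(r\omega)\,d\sigma,
$$
$$
Q(r)=r^{-N}\int_{rB}\big(|\nabla u|^p-\mu|u|^p\big)\,d\nu,\qquad M(r)=\|u(r\,\cdot)\|_p^p,\qquad a=\int_S|\nabla u|^p\,d\sigma .
$$
Then $P\ge0$, $P(1)=Q(1)=0$, and $M(1)=1$.

**Lemma 2.2.** *For $0<r\le1$,*
$$
F=pP+\frac{N-p}{N}\,Q-\frac{p\mu}{N}\,M, \tag{2.2}
$$
$$
r^pQ(r)=p\int_r^1\xi^{p-1}\big(\mu M(\xi)-NP(\xi)\big)\,d\xi. \tag{2.3}
$$
*Moreover,*
$$
F(1)=-\frac{p\mu}{N},\qquad F(1)-F(r)=a\,(1-r^{-p})\quad\text{for } r\ge1. \tag{2.4}
$$

*Proof.* The Pohozaev–Pucci–Serrin identity is valid for $C^1$ solutions [7]. It says that the tensor
$$
(|\nabla u|^p-\mu|u|^p)\,\mathrm{Id}-p|\nabla u|^{p-2}\nabla u\otimes\nabla u
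$$
is divergence free in $B$ in the sense of distributions. Testing with $\chi(|x|)x$ and letting $\chi$ tend to the indicator of $[0,r]$, we get (2.2).

Since $Q'=N(F-Q)/r$, it follows that $(r^pQ)'=pr^{p-1}(NP-\mu M)$, which is (2.3). Finally, (2.4) follows from (2.2) and the definition of the extension. ∎

### 2.3. Rotated trial functions

Put
$$
V(g)=\min_z\int_\Omega|u_g-z|^p\,d\nu,\qquad \mathcal L(g)=\int_\Omega|u_g|^p\,d\nu-V(g),\qquad m(g)=\int_\Omega\varphi_p(u_g)\,d\nu .
$$
Since $\int_BF\,d\nu=0$ and $\nu(\Omega)=\nu(B)$, we have
$$
\Gamma:=-\int_\Omega F\,d\nu=\int_{B\setminus\Omega}\big(F-F(1)\big)\,d\nu+\int_{\Omega\setminus B}\big(F(1)-F\big)\,d\nu. \tag{2.5}
$$
By (1.1), $\mu_p(\Omega)V(g)\le\int_\Omega|\nabla u_g|^p\,d\nu$. Averaging over $g$ gives the basic inequality
$$
\big(\mu-\mu_p(\Omega)\big)\,\mathbb EV\ \ge\ \Gamma-\mu\,\mathbb E\mathcal L. \tag{2.6}
$$

The cost of centering is quadratic in the defect $m$.

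**Lemma 2.3.** *Let $p$ lie in a compact interval $I\subset(1,\infty)$, and let $K\ge1$. If $\int_\Omega|u_g|^p\,d\nu\ge\frac12$ and $\int_\Omega|u_g|^{p+1}\,d\nu\le K$, then $\mathcal L(g)\le C(I,K)\,m(g)^2$.*

*Proof.* Write $v=u_g$, $\kappa=1/(8K)$, and $E=\{x\in\Omega:\kappa\le|v|\le1/\kappa\}$. The integral of $|v|^p$ over $\Omega\setminus E$ is at most $\kappa+\kappa K\le\frac14$. Hence $\nu(E)\ge\kappa^p/4$.

The minimizing constant $z$ satisfies $|z|\le2\|v\|_{L^p(\Omega,\nu)}\le2K$. The function $|v-z|^p-|v|^p+pz\varphi_p(v)$ is nonnegative by convexity. On $E$ it is at least $c(I,K)z^2$ by Taylor's formula. Thus $\mathcal L(g)\le pz\,m(g)-c\,\nu(E)z^2\le C\,m(g)^2$. ∎

### 2.4. Properties of eigenfunctions for $p$ close to $2$

**Lemma 2.4.** *Fix $N$ and let $u=u_p$. There is $c>0$ such that, for all $p$ close to $2$,*
$$
F(r)-F(1)\ge c\,(1-r)\quad(r\le1),\qquad F(1)-F(r)\ge c\min\{r-1,1\}\quad(r\ge1).
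$$

*Proof.* The second bound follows from (2.4), since $a\to\int_S|\nabla u_2|^2\,d\sigma>0$.

Choose $r_0\in(0,1)$ such that $|u_2|^2\le1/(2N)$ in $r_0B$. For $p$ close to $2$ and $r\le r_0$ we have $F(r)\ge-\mu/N$, and so $F(r)-F(1)\ge(p-1)\mu/N$.

On $[r_0,1]$, consider $G_p=\frac{N-p}NQ-\frac{p\mu}NM$. By (2.2), $F\ge G_p$, with equality at $r=1$. The derivatives $Q'$ and $M'$ involve only $u$ and $\nabla u$. Hence $G_p\to G_2$ in $C^1([r_0,1])$ by Lemma 2.1.

For $p=2$ we have $Q=\psi\psi'/r\ge0$, and $M'>0$ on $[r_0,1]$ because $\psi$ is increasing. Therefore $G_2(r)-G_2(1)\ge2c\,(1-r)$ for some $c>0$. The $C^1$ convergence gives $G_p(r)-G_p(1)\ge c\,(1-r)$ for $p$ close to $2$. ∎

### 2.5. Properties of eigenfunctions in high dimensions

In this subsection and the next, $p$ belongs to a compact interval $I\subset(1,\infty)$ and $N$ is large. Constants depend only on $I$ and on the indicated parameters. The symbol $o(\cdot)$ refers to $N\to\infty$, uniformly in $p$, $u$, and $\Omega$.

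The measure $\nu|_B$ is the image of the uniform probability measure on $\mathbb S^{N+1}\subset\mathbb R^{N+2}$ under an orthogonal projection. On that sphere, a set of measure $\tau\le\frac12$ has normalized perimeter at least $c\,\tau\sqrt{N\log(1/\tau)}$, see [1]. Cheeger's argument, that is, the coarea formula for $|v|^p$ followed by Hölder's inequality, then gives
$$
\|\nabla v\|_p\ge c\sqrt{N\log(1/\tau)}\,\|v\|_p \tag{2.7}
$$
for every Lipschitz function $v$ on $B$ with $\nu(\{v\ne0\})\le\tau\le\frac12$.

**Lemma 2.5.** *Every reference eigenfunction has the following properties.*

(a) $cN^{p/2}\le\mu\le CN^{p/2}$.

(b) $\|u\|_q+\|u\|_{L^q(S)}\le C_q$ *for all $q<\infty$, and $a\ge\mu/2$.*

(c) *If $0<\tau\le r^N\le1$, then* $\|u(r\,\cdot)-u\|_p+|M(r)-1|\le C_\tau N^{-1/2}(1-r^N)$.

(d) $\|u_r\|_p=o(\sqrt N)$.

*Proof.* (a) The upper bound follows by testing with $x_1$. Both $u^+$ and $u^-$ satisfy $\|\nabla u^\pm\|_p^p=\mu\|u^\pm\|_p^p$, and one of them is nonzero on a set of measure at most $\frac12$. So (2.7) gives the lower bound.

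(b) Let $q\ge p$. Testing the equation with $|u|^{q-p}u$, we see that $w=|u|^{q/p}$ satisfies $\|\nabla w\|_p\le C_q\sqrt N\,\|w\|_p$. By Chebyshev's inequality, $\nu(B\cap\{w>T\})\le T^{-p^2/q}$. For $T=T(I,q)$ large, (2.7) therefore gives $\|(w-T)^+\|_p\le\frac12\|w\|_p$. Hence $\|w\|_p\le2T$.

By the divergence theorem and Hölder's inequality,
$$
\int_S|u|^q\,d\sigma-\|u\|_q^q=\frac qN\int_B\varphi_q(u)\,x\cdot\nabla u\,d\nu=O_q(N^{-1/2}).
$$
This bounds the trace. Taking $q=p$ and using (2.4), we get $a=\mu\big(\int_S|u|^p\,d\sigma-p/N\big)\ge\mu/2$.

(c) For $r\le\xi\le1$ we have $\|(\nabla u)(\xi\,\cdot)\|_p^p\le\mu/\tau$. Thus $\|u(r\,\cdot)-u\|_p\le(\mu/\tau)^{1/p}(1-r)$. Since $1-r\le(1-r^N)/(N\tau)$, the claim follows from (a).

(d) Fix $\tau\in(0,1)$ and let $r=\tau^{1/N}$. By (c), $M=1+o(1)$ on $[r,1]$ and $\min_z\|u(r\,\cdot)-z\|_p\ge1-o(1)$. So (2.1) gives $Q(r)\ge-o(\mu)$. Now (2.3) yields
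$$
Q(r)=o(\mu)\qquad\text{and}\qquad N\int_r^1\xi^{p-1}P\,d\xi=o(\mu).
$$
Since $N\ge p$,
$$
\int_B|\nabla u|^{p-2}u_r^2\,d\nu\le N\int_r^1\xi^{p-1}P\,d\xi+\tau\big(Q(r)+\mu M(r)\big)\le(\tau+o(1))\,\mu .
$$
As $\tau$ is arbitrary, the left-hand side is $o(\mu)$. If $p\ge2$, it dominates $\|u_r\|_p^p$. If $p<2$, Hölder's inequality gives
$$
\|u_r\|_p^p\le\Big(\int_B|\nabla u|^{p-2}u_r^2\,d\nu\Big)^{p/2}\mu^{1-p/2}=o(\mu). \qquad ∎
$$

Fix an exponent $s$ with $1<s<\min I$.

**Lemma 2.6.** *Let $h$ be one of $\varphi_p(u)$, $|u|^p$, $|u|^{p+1}$, and set $D(t,\omega)=h(t^{1/N}\omega)-h(\omega)$ for $0<t<1$. Then*
$$
\Big\|\frac{D}{1-t}\Big\|_s=o(N^{-1/2}),\qquad \|D\|_{s'}+\|h\|_{L^2(S)}\le C.
$$

*Proof.* The second claim follows from Lemma 2.5(b).

Let $\gamma=(p-1)^2$ and $0<\delta\le1$. Test the equation with
$$
\operatorname{sgn}(u)\big[(\min\{|u|,\delta\}+\epsilon)^\gamma-\epsilon^\gamma\big]
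$$
and let $\epsilon\to0$. Since $\gamma-1=p(p-2)$, we get
$$
\int_{B\cap\{0<|u|<\delta\}}|u|^{p(p-2)}|\nabla u|^p\,d\nu\le\frac{\mu\,\delta^\gamma}{\gamma}.
$$
In particular, $h\in W^{1,p}(B)$, and the $L^s$ norm of $h_r$ over $\{|u|<\delta\}$ is at most $C\delta^{\gamma/p}\sqrt N$.

On $\{|u|\ge\delta\}$ we have $|h_r|\le C_\delta(1+|u|^p)|u_r|$. The $L^s$ norm of this function is $o(\sqrt N)$ by Hölder's inequality and Lemma 2.5(b), (d). Since $\delta$ is arbitrary, $\|h_r\|_s=o(\sqrt N)$.

On almost every ray,
$$
|D(t,\omega)|\le\frac1N\int_t^1|h_r(\xi^{1/N}\omega)|\,\frac{d\xi}\xi .
$$
Apply Hardy's inequality for $t\ge\frac12$ and its dual form for $t\le\frac12$. This gives $\|D/(1-t)\|_s\le CN^{-1}\|h_r\|_s$. ∎

### 2.6. Properties of domains in high dimensions

We assume that one of the following conditions holds:

(i) $\Omega$ is star-shaped with respect to the origin;

(ii) $\mu=\mu_\ominus(p)$, and $u$ is odd in $x_1$.

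Define
$$
\rho(\omega)=\big|\{t>0:t^{1/N}\omega\in\Omega\}\big|,\qquad \alpha(t)=\sigma\big(\{\omega:t^{1/N}\omega\notin\Omega\}\big),\qquad H=\frac{N}{p\mu}\,\Gamma .
$$
The function $\rho$ is bounded, and $\int_S\rho\,d\sigma=1$. With $L=\sqrt N$, we split
$$
\rho-1=\rho_1+\rho_2,\qquad \rho_1=\min\{\rho,L\}-1,\qquad \rho_2=(\rho-L)^+ .
$$

**Lemma 2.7.** *We have*
$$
\int_0^1\alpha(t)(1-t)\,dt\le2H,\qquad \|\rho_1\|_{L^2(S)}^2\le8LH,\qquad \|\rho_2\|_{L^1(S)}\le\frac{4H}{\log L}.
$$

*Proof.* Put $f(t)=\frac N{p\mu}\big(F(t^{1/N})-F(1)\big)$. By (2.5),
$$
H=\int_{B\setminus\Omega}f\,d\nu-\int_{\Omega\setminus B}f\,d\nu .
$$
We claim that
$$
H\ge\frac12\int_{B\setminus\Omega}(1-t)\,d\nu+\frac14\int_{\Omega\setminus B}\min\{\log t,\log L\}\,d\nu. \tag{2.8}
$$

For $t\ge1$, (2.4) and $a\ge\mu/2$ give
$$
-f(t)\ge\frac N{2p}\big(1-t^{-p/N}\big)\ge\frac14\min\{\log t,N/p\}.
$$
Since $N/p\ge\log L$, this accounts for the second term in (2.8). For the first term we distinguish the two cases.

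*Case (i).* On a ray with $\rho=R^N<1$, the set $B\setminus\Omega$ corresponds to $\rho\le t<1$, and
$$
\int_\rho^1f\,dt=1-\rho-\frac N{p\mu}\,\rho\, Q(R).
$$
We need to bound this from below by $\frac14(1-\rho)^2$.

The Cauchy–Schwarz inequality and Lemma 2.5(b) give $M(\xi)\le C\xi^{-N/2}$. Inserting this into (2.3) and dropping $P$, we obtain $\frac N{p\mu}\rho Q(R)\le C\sqrt\rho$. Fix $\tau\in(0,\frac14]$ with $C\sqrt\tau\le\frac14$. For $\rho\le\tau$, we then have $\int_\rho^1f\,dt\ge\frac12$.

For $\tau\le\rho<1$, (2.3) and Lemma 2.5(c) give
$$
\frac N{p\mu}\rho\, Q(R)\le\frac Np\,\rho\,(\rho^{-p/N}-1)\big(1+CN^{-1/2}(1-\rho)\big)\le\rho\log\frac1\rho+CN^{-1/2}(1-\rho)^2 .
$$
The required bound follows from $1-\rho+\rho\log\rho\ge\frac12(1-\rho)^2$.

*Case (ii).* The function $u(r\,\cdot)$ is centered, so (2.1) gives $Q\ge\mu(r^{-p}-1)M$. By (2.2),
$$
f\ge1+(y-1)M,\qquad\text{where}\quad y=\frac{N-p}p\,(r^{-p}-1)\ge\frac34\log\frac1t .
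$$
If $y\ge1$, then $f\ge1$. Otherwise $t\ge e^{-4/3}$, and Lemma 2.5(c) gives $f\ge y-CN^{-1/2}(1-t)\ge\frac12(1-t)$. This completes the proof of (2.8).

The first assertion of the lemma is contained in (2.8). On a fixed ray, let $\rho_-$ and $\rho_+$ be the $t$-lengths of $B\setminus\Omega$ and $\Omega\setminus B$, so that $\rho-1=\rho_+-\rho_-$. Both integrands in (2.8) are nondecreasing as $t$ moves away from $1$, and $\log t\ge(t-1)/L$ on $[1,L]$. Hence the ray contributes at least
$$
\frac14\rho_-^2+\frac1{8L}\min\{\rho_+,L-1\}^2+\frac{\log L}4(\rho_++1-L)^+\ \ge\ \frac{\rho_1^2}{8L}+\frac{\log L}{4}\,\rho_2 .
$$
Integration over $S$ gives the other two assertions. ∎

We now recall some standard facts on spherical harmonics, see, e.g., [10]. Let $\Pi_k$ be the orthogonal projection of $L^2(S)$ onto the harmonics of degree $k$, and let $d_k$ be its rank. Then $d_1=N$, and $d_k\ge N^2/2$ for $k\ge2$ and $N\geq 3$. Schur's orthogonality relations give
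$$
\operatorname{Var}\int_Sv\,w_g\,d\sigma=\sum_{k\ge1}\frac{\|\Pi_kv\|_{L^2(S)}^2\,\|\Pi_kw\|_{L^2(S)}^2}{d_k}. \tag{2.9}
$$
The kernel of $\Pi_k$ is $d_kZ_k(\omega\cdot\theta)$, where $Z_k(b)$ is the mean of $(b+i\sqrt{1-b^2}\,\zeta_1)^k$ over $\zeta\in\mathbb S^{N-2}$. This complex number has modulus at most $1$, so
$$
|Z_k(b)|\le b^2+\frac1{N-1}\qquad\text{for all }k\ge2. \tag{2.10}
$$

**Lemma 2.8.** *Assume, in addition, that $\int_\Omega\frac x{|x|}\,dx=0$ and $\mu_p(\Omega)\ge\mu$. Then $\mathbb E\mathcal L\le o(1)\,H/N$.*

*Proof.* *Step 1: second moments of $\rho$.* Let $\theta\in S$ and $\ell(x)=x\cdot\theta/\max\{|x|,\frac12\}$, so that $|\nabla\ell|\le2$. Put $\kappa=\max\{1,2/p\}$, and choose $z$ such that $|\ell-z|^{\kappa-1}(\ell-z)$ is centered in $\Omega$. Using this function in (1.1), we get
$$
\mu_p(\Omega)\int_\Omega|\ell-z|^{\kappa p}\,d\nu\le(2\kappa)^p\int_\Omega|\ell-z|^{(\kappa-1)p}\,d\nu .
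$$
Since $\kappa p\ge2$, Hölder's inequality and Lemma 2.5(a) give $\|\ell-z\|_{L^2(\Omega,\nu)}\le CN^{-1/2}$.

The function $\omega\cdot\theta$ has mean zero over $\Omega$. It differs from $\ell$ only in $\frac12B$, which has measure $2^{-N}$, and by at most $1$. Consequently,
$$
\int_S(\omega\cdot\theta)^2\rho\,d\sigma=\int_\Omega(\omega\cdot\theta)^2\,d\nu\le\frac CN. \tag{2.11}
$$

*Step 2: harmonics of $\rho$.* Our assumption on the origin means that $\Pi_1\rho=0$. Let $k\ge2$. Since $0\le\rho_2\le\rho$, the estimates (2.10) and (2.11) give
$$
\frac{\|\Pi_k\rho_2\|_{L^2(S)}^2}{d_k}=\iint Z_k(\omega\cdot\theta)\rho_2(\omega)\rho_2(\theta)\,d\sigma\,d\sigma\le\frac CN\|\rho_2\|_{L^1(S)}.
$$
By Lemma 2.7 and $L=\sqrt N$,
$$
\sup_{k\ge1}\frac{\|\Pi_k\rho\|_{L^2(S)}^2}{d_k}\le C\Big(\frac L{N^2}+\frac1{N\log L}\Big)H=o(1)\frac HN. \tag{2.12}
$$

*Step 3: variances.* Let $h$ and $D$ be as in Lemma 2.6. Since $h$ is constant along rays outside $B$,
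$$
\int_\Omega h_g\,d\nu-\int_Bh\,d\nu=\int_S(\rho-1)h_g\,d\sigma-\int_0^1A_t(g)\,dt, \tag{2.13}
$$
where
$$
A_t(g)=\int_{\{t^{1/N}\omega\notin\Omega\}}D(t,g^{-1}\omega)\,d\sigma .
$$
The first term on the right of (2.13) has mean zero. Its variance is at most $o(1)H/N$ by (2.9), (2.12), and Lemma 2.6.

Also by (2.9), $\operatorname{Var}A_t\le N^{-1}\alpha(t)\|D(t,\cdot)\|_{L^2(S)}^2$. The inequalities of Minkowski, Cauchy–Schwarz, and Hölder give
$$
\operatorname{Var}\int_0^1A_t\,dt\le\frac1N\int_0^1\alpha(t)(1-t)\,dt\int_B\frac{D^2}{1-t}\,d\nu\le\frac{2H}N\Big\|\frac D{1-t}\Big\|_s\|D\|_{s'}.
$$
By Lemma 2.6, we conclude that
$$
\operatorname{Var}\int_\Omega h_g\,d\nu\le o(1)\,\frac HN. \tag{2.14}
$$

*Step 4: means.* We have $\mathbb EA_t=\alpha(t)\int_SD(t,\cdot)\,d\sigma$. So (2.13) and Lemma 2.6 imply
$$
\Big|\mathbb E\int_\Omega h_g\,d\nu-\int_Bh\,d\nu\Big|\le o(N^{-1/2})\sup_{0<t<1}\alpha(t)(1-t). \tag{2.15}
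$$
In case (i), $\alpha$ is nondecreasing and at most $1$. Hence
$$
\alpha(t)^2(1-t)^2\le2\int_t^1\alpha(\xi)(1-\xi)\,d\xi\le4H .
$$
Taking $h=\varphi_p(u)$ in (2.15), we get $(\mathbb Em)^2\le o(1)H/N$. In case (ii), $\mathbb Em=0$ because $u$ is odd. Together with (2.14), this gives $\mathbb E[m^2]\le o(1)H/N$ in both cases.

*Step 5: conclusion.* Let $X=\int_\Omega|u_g|^p\,d\nu$ and $Y=\int_\Omega|u_g|^{p+1}\,d\nu$. By (2.15), $\mathbb EX=1+o(1)$ and $\mathbb EY\le C$. Put $\Sigma=(X-\mathbb EX)^2+(Y-\mathbb EY)^2$.

If $\Sigma\le\frac1{16}$, then $\mathcal L\le Cm^2$ by Lemma 2.3. Otherwise $\mathcal L\le X\le2+\sqrt\Sigma\le36\,\Sigma$. Thus $\mathcal L\le C(m^2+\Sigma)$ for every $g$. The claim follows from (2.14) and Step 4. ∎

## 3. Proofs and discussion

**Proof of Theorem 1.1.** Take $u=u_p$ and $\mu=\mu_p(B)$. Constants depend only on $N$.

Extend $\psi$ by $\psi(1)$ for $r>1$, and let $\Psi'=\psi$. Following [17], we translate $\Omega$ so that $\int_\Omega\psi(|x|)\frac x{|x|}\,dx=0$. This is achieved by placing the origin at a minimum point of the coercive $C^1$ function $y\mapsto\int_\Omega\Psi(|x-y|)\,dx$. Then $\int_\Omega(u_2)_g\,d\nu=0$ for all $g$.

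Put $\delta=\nu(\Omega\triangle B)\in[\mathcal A(\Omega),2]$. We may assume $\delta>0$, since otherwise $\Omega$ is a full-measure open subset of $B$, and testing with $u$ gives the claim.

For $\xi\le1$, the shell $\{|r-1|\le\xi\}$ has measure at most $C\xi$. So (2.5) and Lemma 2.4 give
$$
\Gamma\ge c\int_{\Omega\triangle B}\min\{|r-1|,1\}\,d\nu\ge c\,\delta^2. \tag{3.1}
$$

Both $\varphi_p(u_p)$ and $u_2$ have mean zero over $B$. Therefore
$$
|m(g)|=\Big|\int_{\mathbb R^N}(\mathbf 1_\Omega-\mathbf 1_B)\big(\varphi_p(u_p)-u_2\big)_g\,d\nu\Big|\le\eta_p\,\delta,
$$
where $\eta_p=\sup_{\mathbb R^N}|\varphi_p(u_p)-u_2|$. By Lemma 2.1, $\eta_p\to0$ as $p\to2$.

The functions $u_p$ are uniformly bounded. Hence there is $\delta_0>0$ such that $\delta\le\delta_0$ implies $\int_\Omega|u_g|^p\,d\nu\ge\frac12$ for all $g$. In this case, Lemma 2.3 gives $\mathcal L(g)\le C\eta_p^2\delta^2$.

If $\delta>\delta_0$, we use convexity and the bound $|z|\le\|u\|_\infty$ for the minimizing constant to get
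$$
\mathcal L(g)\le p\,\|u\|_\infty|m(g)|\le C\eta_p\,\delta^2/\delta_0 .
$$

In both cases, (3.1) shows that $\mu\,\mathbb E\mathcal L\le\Gamma/2$ once $|p-2|<\varepsilon$, where $\varepsilon$ does not depend on $\Omega$. Since $0\le\mathbb EV\le C$, the inequality (2.6) yields $\mu_p(B)-\mu_p(\Omega)\ge c\,\delta^2$. ∎

**Proof of Theorem 1.2.** Take $\mu=\mu_p(B)$, and suppose that $\mu_p(\Omega)\ge\mu$. Place the origin at a minimum point of $y\mapsto\int_\Omega|x-y|\,dx$, so that $\int_\Omega\frac x{|x|}\,dx=0$. Then $\Omega$ cannot lie in a half-space whose boundary contains the origin. By convexity, $0\in\Omega$, and so condition (i) holds.

By (2.6) and Lemma 2.8,
$$
\frac{p\mu}N\,H=\Gamma\le\mu\,\mathbb E\mathcal L\le o(1)\,\frac{\mu}N\,H .
$$
Since $H\ge0$ by Lemma 2.7, this forces $H=0$ for $N\ge N_0(I)$. The first estimate of Lemma 2.7 then gives $\nu(B\setminus\Omega)=0$. As $\Omega$ is convex, open, and has the volume of $B$, we conclude that $\Omega=B$. ∎

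**Remark 3.1.** Apply Theorem 1.2 with $I=[\frac32,3]$, and Theorem 1.1 in the finitely many remaining dimensions. We obtain an absolute constant $\varepsilon_0>0$ such that the answer to $(\mathcal P)$ is positive for convex domains in *all* dimensions whenever $|p-2|<\varepsilon_0$.

**Remark 3.2.** The constants $\varepsilon$ and $N_0$ are not made explicit. The problem $(\mathcal P)$ remains open when $p$ is far from $2$ and $N<N_0$. For nonconvex sets in high dimensions, we obtain only the weaker statement in Section 4.

## 4. On arbitrary sets in high dimensions

We used convexity only to obtain condition (i). Condition (ii) places no restriction on the set, and it gives a bound in terms of the odd branch $\mu_\ominus(p)$.

**Theorem 4.1.** *For every compact interval $I\subset(1,\infty)$ there exists $N_0$ such that, if $p\in I$ and $N\ge N_0$, then every bounded open set $\Omega\subset\mathbb R^N$ with $|\Omega|=|B|$ satisfies*
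$$
\mu_p(\Omega)\le\mu_\ominus(p)\le\frac N{N-p}\,\mu_p(B).
$$
*The first inequality is strict unless $\Omega$ is a ball up to a null set.*

In particular, for these $p$ and $N$, the answer to $(\mathcal P)$ is positive for all sets if $\mu_p(B)$ has an eigenfunction odd in $x_1$. We do not know whether it does.

*Proof.* Take $\mu=\mu_\ominus(p)$, so that condition (ii) holds, and suppose that $\mu_p(\Omega)\ge\mu$. Choose the origin as in the proof of Theorem 1.2. The same argument gives $H=0$, so $\Omega=B$ up to a null set. Testing with $u$ then shows that $\mu_p(\Omega)\le\mu$. This proves the first inequality and the assertion on equality.

Let $\Lambda$ be the first Dirichlet eigenvalue of the $p$-Laplacian on a hemisphere of $\mathbb S^{N+1}$. Take an eigenfunction for $\mu_p(B)$. Its positive or negative part is nonzero on a set of measure at most $\frac12$. Lift that part to $\mathbb S^{N+1}$, which does not increase its Rayleigh quotient, and apply spherical symmetrization (see, e.g., [12]). This gives $\Lambda\le\mu_p(B)$.

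The eigenfunction for $\Lambda$ is a positive decreasing function $w$ of the polar angle $\vartheta\in(0,\pi/2)$, and it solves
$$
-\big(\sin^N\vartheta\,\varphi_p(w')\big)'=\Lambda\sin^N\vartheta\;w^{p-1}.
$$
Since $w'\le0$,
$$
-\big(\sin^{N-2}\vartheta\,\varphi_p(w')\big)'=\Lambda\sin^{N-2}\vartheta\;w^{p-1}+2\cos\vartheta\,\sin^{N-3}\vartheta\,\varphi_p(w')\le\Lambda\sin^{N-2}\vartheta\;w^{p-1}.
$$
Multiplying by $w$ and integrating, we see that the odd extension of $w$, regarded as a function on $S$, has Rayleigh quotient at most $\Lambda$. Extend it to $B$ as a homogeneous function of degree zero. Since $\int_B|x|^{-p}\,d\nu=N/(N-p)$, we get $\mu_\ominus(p)\le\frac N{N-p}\Lambda$. ∎
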